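\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\def\uu{\mathcal U}
\def\uuu{\overline{\mathcal U}}
\def\vv{\mathcal V}
\def\ww{\mathcal W}
\def\ff{\mathcal F}
\def\GG{\mathcal G}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Univoque graphs and multiple expansions: short proofs]{Univoque graphs and multiple expansions:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11A63, Secondary: 37B10, 11K55, 28A80}
\keywords{Non-integer bases, univoque graphs, multiple expansions, Hausdorff dimension}

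\begin{abstract}
Zou, Lu and Komornik found a large family of bases $q$ in which the numbers with exactly $j$ expansions form a set of the same Hausdorff dimension for every positive integer $j$.
We give a short elementary proof of their theorem, which uses neither topological entropy nor the classification of entropy plateaus.

Along the way we obtain their description of the sequences generated by univoque graphs, without analyzing the structure of these graphs.

A final example shows that the hypotheses of the dimension theorem cannot be omitted.
It gives a negative answer to a question of the same authors.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Fix an integer $M\ge 1$.
All words and sequences below have their digits in $\set{0,\ldots,M}$.
The \emph{value} of a sequence $c=(c_i)$ in a base $q>1$ is
\[
(c)_q:=\sum_{i=1}^{\infty}\frac{c_i}{q^i},
\]
and $c$ is called an \emph{expansion} of this number.
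For $q\le M+1$ the numbers that have an expansion fill the interval $[0,L]$, where $L=L_q:=M/(q-1)$; this goes back to R\'enyi \cite{R}.
We write $\uu_q^j$ for the set of numbers with exactly $j$ expansions, and $\uu_q:=\uu_q^1$ for the \emph{univoque set}.
Its topology and its dimension were studied in \cite{DK,DKL2} and in \cite{KKL}.
Our purpose is to simplify the proofs of the principal results of Zou, Lu and Komornik \cite{ZLK} on these sets.

Their statements require some terminology.
The \emph{reflection} $\overline c$ of a word or sequence $c$ arises by changing each digit $c_i$ to $M-c_i$.
If a word $w$ ends with a digit $<M$, then $w^+$ is obtained by adding one to that digit.
A sequence is \emph{doubly infinite} if it equals $0^\infty$ or $M^\infty$, or ends with neither of them.
For $1<q<M+1$ let $\vv_q$ be the set of numbers with exactly one doubly infinite expansion, let $\vv_q'$ be the set of these expansions, and let $\uu_q'$ be the set of unique expansions.
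Finally, $\uu$ (respectively $\vv$) consists of the bases in which $1$ has exactly one expansion (respectively one doubly infinite expansion).
The closure $\uuu$ of $\uu$ lies in $\vv$.

For $q\in\vv\setminus\uu$ the lexicographically largest, or \emph{greedy}, expansion of $1$ has the form
\[
\beta(q)=w^+0^\infty,\qquad w=\alpha_1\cdots\alpha_N.
\]
Put $a_i:=(\alpha_i\cdots\alpha_N^+0^\infty)_q$ and $b_i:=L-a_i$ for $1\le i\le N$; thus $a_1=1$ and $b_1=L-1$.
The numbers for which more than one first digit is possible form the \emph{switch region}
\[
S_q:=\bigcup_{d=1}^M\left[\frac dq,\frac{d-1+L}{q}\right].
\]
The \emph{univoque graph} $\GG(q)$, which comes from the work of Jiang and Dajani \cite{JD}, has as vertices the components of $(0,L)\setminus(S_q\cup\set{a_1,\ldots,a_N,b_1,\ldots,b_N})$.
It has an edge $I\xrightarrow{d}J$, labeled by the digit $d$, whenever $qI-d\supset J$.
Let $\GG_q'$ be the set of label sequences of its infinite paths, and $\GG_q$ the set of their values.

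\begin{theorem}[{\cite[Theorem 1.1]{ZLK}}]\label{t1}\mbox{}
\begin{enumerate}[\upshape (i)]
\item For $q\in\uuu\setminus\uu$ we have $\GG_q'=\vv_q'$, and hence $\GG_q=\vv_q$.
\item For $q\in\vv\setminus\uuu$ we have $\GG_q'=\uu_q'$, and hence $\GG_q=\uu_q$.
\end{enumerate}
\end{theorem}

We turn to multiple expansions, writing $\dim$ for the Hausdorff dimension.
Sidorov \cite{S} discovered that
\begin{equation}\label{eq:main}
\dim\uu_q^j=\dim\uu_q\qtq{for every integer}j\ge2
\end{equation}
when $M=1$ and $q^3=q^2+q+1$.
Such bases are exceptional: by a theorem of Baker and Zou \cite{BZ}, \eqref{eq:main} fails for almost every $q<M+1$ with $\dim\uu_q>0$.
The main result of \cite{ZLK} nevertheless provides infinitely many of them.

Let $\tilde\GG(q)$ be the subgraph of $\GG(q)$ spanned by the vertices contained in $(b_1,a_1)$.
Those of its vertices that have some $a_i$ as right endpoint or some $b_i$ as left endpoint span a further subgraph $\tilde\GG_1(q)$.
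We define $\tilde\GG_{1,q}'$ and $\tilde\GG_{1,q}$ from its infinite paths as above.

\begin{theorem}[{\cite[Theorems 1.8 and 1.10]{ZLK}}]\label{t2}
Let $p\in\uuu\setminus\uu$ and $\beta(p)=w^+0^\infty$.
Suppose that one of the following conditions holds:
\begin{enumerate}[\upshape (a)]
\item $\tilde\GG(p)$ is strongly connected;
\item $\dim\tilde\GG_{1,p}=\dim\uu_p$.
\end{enumerate}
Then \eqref{eq:main} holds for each of the bases $q=r_0,r_1,\ldots$ defined by $(w^+\overline w^{\,k}0^\infty)_{r_k}=1$.
\end{theorem}

In \cite{ZLK} the proof of Theorem \ref{t1} (ii) passes through two structure theorems that compare the graphs of consecutive bases of $\vv$.
We neither use nor reprove them.
Instead we observe that an infinite path follows the orbit of a point always from the left or always from the right.

The proof of Theorem \ref{t2} in \cite{ZLK} builds points of $\uu_{r_k}^j$ from sequences that are univoque in the base $p$.
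It must therefore show that no entropy is gained between $p$ and $r_k$.
This is derived from the classification of entropy plateaus by Alcaraz Barrera, Baker and Kong \cite{ABK} and from a description of the bases of $\vv\setminus\uu$ inside a plateau.
It is then converted into a statement on dimensions by the formula of \cite{KKL}.
We run the construction with sequences that are univoque in the base $r_k$ itself.
Up to reflection, every sequence gained between $p$ and $r_k$ then has a tail to which the construction applies, so there is no need to estimate the number of such sequences.

\begin{remark}\mbox{}
\begin{enumerate}[\upshape (i)]
\item Two ideas are taken from \cite{ZLK}.
Our points with $j$ expansions have, up to a factor $q$, the same form as those of \cite[Lemma 9.1]{ZLK}, which generalize Sidorov's.
The graph enters as it does there, through two cycles labeled $w$ and $\overline w$.
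\item No result of \cite{ZLK} is assumed.
Apart from R\'enyi's theorem and textbook properties of $\dim$ \cite{F}, we only quote the lexicographic properties of the bases in $\vv\setminus\uu$, stated in Proposition \ref{p:lex}.
\item The two parts of \cite{ZLK} correspond to the journal articles \cite{ZLLK,ZLK2}.
Our numbering and comparisons refer only to the arXiv version.
\end{enumerate}
\end{remark}

It was asked in \cite[Section 1]{ZLK} whether \eqref{eq:main} is true for every $q\in\vv\setminus\uu$.
This is not so, even within $\uuu\setminus\uu$.

\begin{proposition}\label{p:ex}
Let $M=15$, and let $q$ be defined by $(97697\,0^\infty)_q=1$.
Then $q\in\uuu\setminus\uu$ and, with $\varphi=(1+\sqrt5)/2$,
\[
\dim\uu_q^j\le\frac{\log\varphi}{\log q}<\frac{\log2}{\log q}=\dim\uu_q\qtq{for every integer}j\ge2.
\]
\end{proposition}

Section \ref{s2} contains standard background, and Section \ref{s3} the proof of Theorem \ref{t1}.
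Theorem \ref{t2} is proved in Sections \ref{s4} and \ref{s5}.
The examples of Section \ref{s6}, including Proposition \ref{p:ex}, are not needed for either theorem.

\section{A review of unique expansions}\label{s2}

Throughout, $1<q<M+1$, so that $L>1$.
Sequences, and words of equal length, are compared lexicographically.
The \emph{tails} of $c$ are the sequences $c_nc_{n+1}\cdots$ with $n\ge1$, and they are \emph{proper} for $n\ge2$.
When $c$ and $q$ are understood, we write
\[
x_n:=(c_nc_{n+1}\cdots)_q,\qtq{so that}x_{n+1}=qx_n-c_n.
\]
For a word $u$ we denote its length by $|u|$ and put $(u)_q:=(u0^\infty)_q$.
For a set $E$ of sequences, $(E)_q$ is the set of their values.
Note that $(\overline c)_q=L-(c)_q$, and that
\begin{equation}\label{eq:comp}
(c)_q\le(u)_q+q^{-m}(x_{m+1}-1)
\end{equation}
if $c$ agrees with the word $u$ before the position $m$, and $c_m<u_m$.

The following facts are from \cite{P,KL,DKL}; see also \cite[Sections 2 and 3]{DKL2}.

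\begin{proposition}\label{p:lex}
Let $q\in\vv\setminus\uu$.
Then $q<M+1$, we have $\beta(q)=w^+0^\infty$ for some word $w=\alpha_1\cdots\alpha_N$, and $\alpha:=w^\infty$ is the doubly infinite expansion of $1$.
Moreover:
\begin{enumerate}[\upshape (i)]
\item the proper tails of $\beta(q)$ are $<\beta(q)$, and all tails of $\alpha$ and $\overline\alpha$ are $\le\alpha$;
\item $\alpha$ is a tail of $\overline\alpha$ if and only if $q\notin\uuu$.
\end{enumerate}
\end{proposition}

Comparing initial segments in (i) gives $\overline w\le w$, as well as
\begin{equation}\label{eq:w}
\overline s\le u\qtq{and}s^+\le u
\end{equation}
whenever $s$ is a suffix and $u$ is a prefix of $w$ with $0<|s|=|u|<N$.

The next two lemmas are well known \cite{P,DK,DKL2}, and we include their short proofs.

\begin{lemma}\label{l:parry}
Let $q\in\vv\setminus\uu$.
If all tails of $c$ are $\le\alpha$, then $(c)_q\le1$, with equality only for $c=\alpha$.
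\end{lemma}

\begin{proof}
Let $\mu:=\sup x_n$.
By \eqref{eq:comp}, applied with a prefix $u$ of $\alpha$, each tail other than $\alpha$ has value $<1+q^{-m}(\mu-1)$ for some $m\ge1$.
So $\mu>1$ would give the absurd inequality $\mu-1\le(\mu-1)/q$.
Hence $\mu\le1$, and these tails have values $<1$.
\end{proof}

The numbers $a_i$ and $b_i$ are the values of the tails of $\alpha$ and $\overline\alpha$, respectively.
Therefore
\begin{equation}\label{eq:ab}
a_i,b_i\in[L-1,1],\qtq{and}a_i>L-1\ \text{ if }q\in\uuu\setminus\uu.
\end{equation}

For an arbitrary base $1<q<M+1$ we consider two conditions on a sequence $c$:
\begin{align}
x_{n+1}&\le1&&\text{whenever }c_n<M,\tag{A}\label{A}\\
x_{n+1}&\ge L-1&&\text{whenever }c_n>0.\tag{B}\label{B}
\end{align}
We say that a condition holds \emph{strictly} if all its inequalities are strict.
We also introduce the set
\[
\ww_q':=\set{c\ :\ L-1<x_n<1\text{ for all }n\ge1},
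\]
which is closed under reflection and under taking tails.

\begin{lemma}\label{l:uv}\mbox{}
\begin{enumerate}[\upshape (i)]
\item $c\in\uu_q'$ if and only if \eqref{A} and \eqref{B} hold strictly. In particular, $\ww_q'\subset\uu_q'$.
\item $c\in\vv_q'$ if and only if \eqref{A} and \eqref{B} hold.
\item If $c\in\uu_q'$, then each of the inequalities $x_n<1$ and $x_n>L-1$, once true, stays true for all larger $n$.
So $c$ has a tail in $\ww_q'$, unless it is $0^\infty$ or $M^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An expansion of $x_1$ can branch off from $c$ at the position $n$ with a digit $d\ne c_n$ exactly when $x_{n+1}+c_n-d\in[0,L]$.
It is enough to test $d=c_n\pm1$.

(ii) Under \eqref{A} and \eqref{B} no digit $c_n<M$ is followed by $M^\infty$ and no digit $c_n>0$ by $0^\infty$, so $c$ is doubly infinite.
An expansion that branches off must continue with $0^\infty$ if $d>c_n$, and with $M^\infty$ if $d<c_n$, so it is not doubly infinite.

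Conversely, if \eqref{A} or \eqref{B} fails, then we can branch off with a remainder $x_{n+1}\mp1$ in $(0,L)$.
The intervals $(d,d+L)$, $0\le d\le M$, cover $(0,qL)$, so all later remainders can be kept in $(0,L)$.
This gives a doubly infinite expansion of $x_1$ other than $c$.

(iii) Let $x_n<1$.
If $c_n<M$, then $x_{n+1}<1$ by (i), and otherwise $x_{n+1}<q-M<1$.
The other inequality follows by reflection.
\end{proof}

We shall often use the following \emph{tail principle}.
If every sequence of $E$ has a tail in common with a sequence of $F$ or with its reflection, then $\dim(E)_q\le\dim(F)_q$, because countably many similar copies of $(F)_q$ cover $(E)_q$.
With the convention $\dim\varnothing=0$ it yields
\begin{equation}\label{eq:upper}
\dim\uu_q^j\le\dim\uu_q=\dim(\ww_q')_q\qquad(j=1,2,\ldots).
\end{equation}
The equality comes from Lemma \ref{l:uv}.
For the inequality, due to Sidorov \cite{S}, choose $n$ so that the $j$ expansions of a number have distinct prefixes of length $n$; what follows each prefix is then a unique expansion.

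\section{Proof of Theorem \ref{t1}}\label{s3}

Fix $q\in\vv\setminus\uu$ and a sequence $c$.
We say that the vertices $I_1,I_2,\ldots$ \emph{follow $c$ from the left} if each $I_n$ contains an interval $(x_n-\varepsilon_n,x_n)$ with $\varepsilon_n>0$.
Following $c$ \emph{from the right} is defined with $(x_n,x_n+\varepsilon_n)$ instead.

\begin{lemma}\label{l:path}
$I_1\xrightarrow{c_1}I_2\xrightarrow{c_2}\cdots$ is a path of $\GG(q)$ if and only if the vertices $I_n$ follow $c$ from the left or from the right.
\end{lemma}

\begin{proof}
Along a path the intervals $q^{-n}(I_n-x_n)\subset[-Lq^{-n},Lq^{-n}]$ are nested, so each of them contains a one-sided neighborhood of $0$.
One of the two sides occurs infinitely often, and hence always.

For the converse it suffices to show that $qI-d$ contains every vertex that it meets, for any vertex $I$ and digit $d$.
Let $P$ be the set of all $a_i$ and $b_i$.
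If $z$ is an endpoint of $I$, then $qz\in\ZZ+P$.
Indeed, for $z\in P$ we just pass to the next tail of $\alpha$ or $\overline\alpha$, and for the other endpoints $qz$ lies in $\ZZ=\ZZ+a_1$ or in $\ZZ+L=\ZZ+b_1$.
By \eqref{eq:ab} we have $(\ZZ+P)\cap(0,L)=P$.
So no vertex contains an endpoint of $qI-d$, as required.
\end{proof}

\begin{lemma}\label{l:side}
There are vertices following $c$ from the left if and only if $c\ne0^\infty$, \eqref{A} holds, and \eqref{B} holds strictly.
There are vertices following $c$ from the right if and only if $c\ne M^\infty$, \eqref{A} holds strictly, and \eqref{B} holds.
\end{lemma}

\begin{proof}
By reflection we need only prove the first equivalence.
Each of its sides implies that all $x_n$ are positive, so we assume this.
Then a suitable $I_n$ exists if and only if $x_n-\varepsilon\notin S_q$ for all small $\varepsilon>0$.
This says that $c_n$ is the only possible first digit of $x_n-\varepsilon$, that is,
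\[
x_{n+1}-q\varepsilon<1\ \text{ if }c_n<M,\qtq{and}x_{n+1}-q\varepsilon>L-1\ \text{ if }c_n>0.
\]
These inequalities hold for all small $\varepsilon>0$ exactly when $x_{n+1}\le1$ and $x_{n+1}>L-1$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemmas \ref{l:uv}, \ref{l:path} and \ref{l:side}, $\GG_q'$ consists of those $c\in\vv_q'$ for which at least one of \eqref{A} and \eqref{B} holds strictly, while $\uu_q'$ consists of those for which both do.

Let $c\in\vv_q'$.
Since $\alpha$ is the only doubly infinite expansion of $1$ and $\alpha_N<M$, equality occurs in \eqref{A} if and only if $c$ ends with $\alpha$.
Likewise, equality occurs in \eqref{B} if and only if $c$ ends with $\overline\alpha$.
As $\alpha$ is periodic, Proposition \ref{p:lex} (ii) shows that these two properties of $c$ exclude each other if $q\in\uuu$, and are equivalent if $q\notin\uuu$.
Thus $\GG_q'=\vv_q'$ in the first case and $\GG_q'=\uu_q'$ in the second.
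\end{proof}

\section{Preparation of the proof of Theorem \ref{t2}}\label{s4}

In this section and the next, $w=\alpha_1\cdots\alpha_N$ and $\alpha=w^\infty$ belong to a fixed base $p\in\vv\setminus\uu$.
We fix $k\ge0$, put
\[
v=v_1\cdots v_\ell:=w^+\overline w^{\,k},
\]
and define $q=r_k$ by $(v)_q=1$.
Then $p\le q<M+1$ and $v_\ell\ge1$.
Here $L$ stands for $L_q$.
For $r\in\set{p,q}$ let
\[
\ff_r':=\set{c\in\ww_r'\ :\ c_1\cdots c_N\le\overline w}.
\]

\begin{lemma}\label{l:suffix}
Let $s$ be a suffix of $v$ with $0<|s|<\ell$. Then
\begin{enumerate}[\upshape (i)]
\item $(sc)_q<1$ for every $c\in\ff_q'$;
\item $(s)_q\ge L-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For some $1\le i\le N$ the sequence $sc$ begins with the last $N-i$ digits of $w^+$ or of $\overline w$, followed by a word $\le\overline w$ of length $N$.
By \eqref{eq:w} and $\overline w\le w$, its first $N$ digits form a word that is at most
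\[
\alpha_1\cdots\alpha_{N-i}\,\overline{\alpha_1\cdots\alpha_i}\le w<w^+.
\]
By induction on $|s|$, all proper tails of $sc$ have values $<1$.
Hence \eqref{eq:comp} gives $(sc)_q<(w^+)_q\le1$.

(ii) Choose $s$ so that $\mu:=(s)_q$ is minimal.
The word $s$ begins with $\overline w$, or with a non-empty proper suffix of $w^+$ or of $\overline w$.
By $w<w^+$ and \eqref{eq:w}, the reflection of this initial part is strictly smaller than the prefix of $w^+$ of the same length.
So $\overline s$ first differs from $v$ at a position $m<\ell$, where it has the smaller digit.
Apply \eqref{eq:comp} to the sequence $\overline sM^\infty$ and the word $v_1\cdots v_m$.
Since $(v_{m+1}\cdots v_\ell)_q\ge\mu$, we get
\[
L-\mu\le(v_1\cdots v_m)_q+q^{-m}(L-1)\le1+q^{-m}(L-1-\mu).
\]
Thus $(1-q^{-m})(L-1-\mu)\le0$.
\end{proof}

\begin{remark}
The proof of (i) also works for $c=0^\infty$, and shows that $\beta(r_k)=v0^\infty$.
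This is how the bases $r_k$ are defined in \cite{ZLK}.
\end{remark}

\begin{lemma}\label{l:count}
If $t\in(\ff_q')_q$ and $j\ge1$, then $1+q^{-j\ell}t$ has exactly $j$ expansions in base $q$.
\end{lemma}

\begin{proof}
Let $\nu(x)$ be the number of expansions of $x$, so that $\nu=0$ outside $[0,L]$.
Sorting the expansions by their first digit, we have for every digit $d$
\begin{equation}\label{eq:nu}
\nu\Bigl(\frac{d+y}{q}\Bigr)=\sum_{e=0}^M\nu(y+d-e).
\end{equation}
The sum reduces to $\nu(y)$ if $L-1<y<1$, and also if $d=0$ and $y<1$.

Let $0<y\le t$.
By Lemma \ref{l:suffix}, the number $(s)_q+q^{-|s|}y$ lies in $(L-1,1)$ for each non-empty proper suffix $s$ of $v$.
So we may remove the first $\ell-1$ digits of $v$ one at a time without changing $\nu$:
\[
\nu(1+q^{-\ell}y)=\nu\bigl((v)_q+q^{-\ell}y\bigr)=\nu\Bigl(\frac{v_\ell+y}{q}\Bigr)=\nu(y)+\nu(1+y).
\]
The last step is \eqref{eq:nu}: we have $v_\ell\ge1$, and $L-1<t<1$ gives $y-1<0$ and $y+2>L$.

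Now take $y=q^{-i\ell}t$ for $i=0,\ldots,j-1$.
Each time $\nu(y)=\nu(t)=1$, and therefore $\nu(1+q^{-j\ell}t)=j+\nu(1+t)$.
Finally, $\nu(1+t)=0$ because $1+t>L$.
\end{proof}

The last lemma is a standard change of base; compare \cite[Section 2]{A}.

\begin{lemma}\label{l:base}
We have $\ww_p'\subset\ww_q'$, and $\dim(E)_q=\frac{\log p}{\log q}\dim(E)_p$ for every $E\subset\ww_p'$.
\end{lemma}

\begin{proof}
A sequence $c$ is in $\ww_r'$ when all tails of $c$ and $\overline c$ have values $<1$ in base $r$.
Values do not increase with the base, whence the inclusion.
If $c,c'\in\ww_p'$ first differ at the position $m$, then for $r\in\set{p,q}$ the values of the tails after that position differ by less than $2-L_r$, so
\[
(L_r-1)r^{-m}\le|(c)_r-(c')_r|\le L_rr^{1-m}.
\]
Hence $|(c)_q-(c')_q|$ lies between two positive constant multiples of $|(c)_p-(c')_p|^{\log q/\log p}$, and the formula follows.
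\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}

\emph{Step 1: the base $p$.}
We show that each of (a) and (b) implies
\begin{equation}\label{eq:H}
\dim(\ff_p')_p=\dim\uu_p.
\end{equation}
In this step all values are taken in base $p$.
By Lemmas \ref{l:path} and \ref{l:side}, a sequence with $b_1<x_n\le a_1$ for all $n$ labels a path that follows it from the left, and this path lies in $\tilde\GG(p)$.
This applies to every element of $\ww_p'$, and by \eqref{eq:ab} to $\alpha$.
The path of $\alpha$ runs around a cycle labeled $w$, through all vertices with a right endpoint $a_i$.
Its reflection is a cycle labeled $\overline w$, through all vertices with a left endpoint $b_i$.

Take $\ww_p'$ in case (a) and $\tilde\GG_{1,p}'$ in case (b), and discard the sequences whose value lies in the countable field $\QQ(p)$.
The remaining set $E$ satisfies $\dim(E)_p=\dim\uu_p$.
Each $c\in E$ labels a path of $\tilde\GG(p)$ whose first vertex can be reached in $\tilde\GG(p)$ from one of the two cycles: in case (a) by strong connectedness, and in case (b) because it lies on one of them.
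So $c$ is a tail of a sequence $c'$ that begins with $w$ or $\overline w$ and labels a path of $\tilde\GG(p)$.

By Lemma \ref{l:path} the tails of $c'$ have values in $[b_1,a_1]$.
These values are not in $\QQ(p)$, so they differ from $b_1$ and $a_1$.
Hence $c'$ or $\overline{c'}$ belongs to $\ff_p'$.
The tail principle gives $\dim\uu_p\le\dim(\ff_p')_p$, and the reverse inequality is clear.

\medskip
\emph{Step 2: the base $q=r_k$.}
Let $c\in\ww_q'$.
If some block of $N$ consecutive digits of $c$ is $\le\overline w$ or $\ge w$, then $c$ or $\overline c$ has a tail in $\ff_q'$.
Otherwise all tails of $c$ and $\overline c$ are $<\alpha$, and then $c\in\ww_p'$ by Lemma \ref{l:parry}.
By \eqref{eq:upper} and the tail principle,
\[
\dim\uu_q\le\max\set{\dim(\ff_q')_q,\ \dim(\ww_p')_q}.
\]
By \eqref{eq:H} and \eqref{eq:upper} we have $\dim(\ww_p')_p=\dim(\ff_p')_p$, so Lemma \ref{l:base} gives
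\[
\dim(\ww_p')_q=\dim(\ff_p')_q\le\dim(\ff_q')_q.
\]
Finally, $\uu_q^j$ contains a similar copy of $(\ff_q')_q$ by Lemma \ref{l:count}.
Using \eqref{eq:upper} once more, we conclude that
\[
\dim\uu_q\le\dim(\ff_q')_q\le\dim\uu_q^j\le\dim\uu_q.
\]
The theorem is proved.\qed

\section{Comments and examples}\label{s6}

\subsection{A hypothesis without graphs}
Section \ref{s4} and Step 2 make no use of the graphs.
They show that \eqref{eq:main} holds for all bases $r_k$ as soon as $p\in\vv\setminus\uu$ satisfies \eqref{eq:H}.

\begin{example}
Let $M=1$ and $\beta(p)=111\,0^\infty$, so that $w=110$.
Every sequence other than $(01)^\infty$ and $(10)^\infty$ contains a block $\le001$ or $\ge110$.
So \eqref{eq:H} follows from the tail principle, and \eqref{eq:main} holds whenever $\beta(q)=111(001)^k0^\infty$.
The case $k=0$ is Sidorov's example.
\end{example}

\subsection{Proof of Proposition \ref{p:ex}}
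Here $M=15$, $q=9.788\ldots$ and $L-1=0.706\ldots$.
The tails of $\alpha=(97696)^\infty$ have the values
\[
a_1=1,\quad a_2=0.788\ldots,\quad a_3=0.714\ldots,\quad a_4=0.992\ldots,\quad a_5=0.715\ldots.
\]
Hence $\beta(q)=97697\,0^\infty$, and $q\in\vv\setminus\uu$ by Lemma \ref{l:uv}.
Since $\overline\alpha=(68969)^\infty$ has no digit $7$, Proposition \ref{p:lex} (ii) gives $q\in\uuu$.

\medskip
\emph{The univoque set.}
The self-similar set $K:=(\set{7,8}^{\mathbb N})_q$ has dimension $\log2/\log q$.
It lies in $(0.79,0.92)$, so $K\subset\uu_q$.

The digits of a sequence in $\ww_q'$ are at most $9$, because $q<10$, and at least $6$ by reflection.
Since $(98)_q>1$ and $(977)_q>1$, each digit $9$ is followed by $6$ or $76$.
By reflection each digit $6$ is followed by $9$ or $89$.
So a sequence of $\ww_q'\setminus\set{7,8}^{\mathbb N}$ ends with an infinite concatenation of the words $96$, $976$, $968$ and $9768$.
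The values of these concatenations form a self-similar set $Y$, and $\dim Y\le\log\varphi/\log q$ because $\varphi^{-2}+2\varphi^{-3}+\varphi^{-4}=1$.
The same bound holds for
\[
Z:=\bigcup_{a,b\in\QQ(q)}(aY+b).
\]
As $(\ww_q')_q\subset K\cup Z$, we obtain $\dim\uu_q=\log2/\log q$.

We claim that every $x\in\uu_q\setminus Z$ with $x\le3/2$ satisfies
\begin{equation}\label{eq:alt}
qx\in\ZZ+K\qtq{or}qx\in(\uu_q\setminus Z)\cap[0,3/4].
\end{equation}
Indeed, its expansion has $c_1\le qx<M$, so $x_2<1$.
If $x_2>L-1$, then $c_2c_3\cdots\in\ww_q'$ by Lemma \ref{l:uv} (iii), and hence $x_2\in K$.
Otherwise $c_1=0$ by Lemma \ref{l:uv} (i), and $qx=x_2\le L-1<3/4$.

\medskip
\emph{Five translates of $K$.}
Put $K_i:=K-a_i$, with indices taken modulo $5$.
Then
\[
K_i\subset(-1/4,1/4)\qtq{and}qK_i\subset\ZZ+K_{i+1}.
\]
The elements of $K_1$ and $K_4$ are negative, and those of $K_2$, $K_3$ and $K_5$ are positive.
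Also $K_1\cap K_4=\varnothing$, since a common point would produce one of $K_2$ and $K_5$, and then one of $K_3$ and $K_1$.
So $\ZZ+K=\ZZ+K_1$ is disjoint from $\ZZ+K_i$ for $i=2,3,4$.

\medskip
\emph{Multiple expansions.}
As in \cite{S}, we reduce the problem to pairs $t,1+t\in\uu_q$.
Suppose that $x\in\uu_q^j\setminus Z$ for some integer $j\ge2$, and take two distinct expansions of $x$ with the longest possible common prefix.
After their first difference both continue with unique expansions, whose values differ by a non-zero integer.
As $L<2$, we obtain $t,1+t\in\uu_q\setminus Z$.
Replacing $t$ by $L-1-t$ if necessary, we may assume that $t<1/2$.

Applied to $1+t$, \eqref{eq:alt} gives $q+qt\in\ZZ+K$.
Since $q=9+a_2$, this means that $qt\in\ZZ+K_2$.
So the second alternative of \eqref{eq:alt} holds for $t$, and $qt\in K_2$.
Then $q^2t\in\ZZ+K_3$, so the second alternative holds for $qt$, and $q^2t\in K_3$.
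One more repetition gives $q^3t\in K_4$, which is impossible because $t\ge0$.
Therefore $\uu_q^j\subset Z$, and the proposition follows.\qed

\end{document}
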